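\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[left=1.1in,right=1.1in,bottom=1.4in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of $K$-closedness with filtrations]
{A short proof of $K$-closedness in noncommutative Lebesgue spaces with filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moyart's $K$-closedness theorems for noncommutative
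martingale projections, adapted sequences and martingale Hardy spaces. It covers
all exponents in $[1,\infty]$ and the column, row and mixed norms, with explicit
universal constants. The couple $(L_1,L_\infty)$ is treated directly, by stopping
two orthogonal martingales with the same sequence of projections. Gundy's
decomposition, martingale transform inequalities, and the reiteration and
Wolff-type theorems are not used.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A theorem of Jones \cite{Jones} states that the $K$-functional of the couple
$(H_1,H_\infty)$ of Hardy spaces on the disk is equivalent to that of
$(L_1,L_\infty)$. In the language of Pisier \cite{Pisier}, the first couple is
$K$-closed in the second. There is a real variable route to this theorem in three
stages. Bourgain \cite{Bourgain} handles the couples $(L_1,L_p)$ with the
Calder\'on--Zygmund decomposition, Pisier's duality lemma gives the couples
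$(L_p,L_\infty)$, and a Wolff-type theorem of Kislyakov and Xu \cite{KX} glues
the two ranges together.

For noncommutative martingales, Randrianantoanina \cite{R1} proved analogues of
Jones' theorem for column spaces of adapted sequences and for conditioned Hardy
spaces. He asked about the Hardy spaces $H_p(\M)$, which consist of the
martingale difference sequences in $L_p(\M,\ell_2)$, and he computed their real
interpolation spaces in the column case in \cite{R2}. The question was settled by
Moyart \cite[Theorem 3.14]{Moyart}. His theorem says that, for the column, row
and mixed norms and for all $1\leq p,q\leq\infty$, any decomposition $x=y+z$ of
an element $x\in H_p(\M)+H_q(\M)$ can be replaced by a decomposition $x=y'+z'$
into martingale difference sequences with
\[
\|y'\|_{L_p(\M,\ell_2)}\leq C\|y\|_{L_p(\M,\ell_2)},\qquad
\|z'\|_{L_q(\M,\ell_2)}\leq C\|z\|_{L_q(\M,\ell_2)},
\]
where $C$ is universal. He derives this, and its analogue for adapted sequences
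\cite[Theorem 3.6]{Moyart}, from general results on subspaces of $L_p$ defined by
filtrations \cite[Theorems 2.8 and 2.15]{Moyart}.

Moyart's proof follows the three stages above. The Gundy decomposition of Parcet
and Randrianantoanina \cite{PR} gives the exponents $(1,2)$. The same argument
for the complementary projection gives $(2,\infty)$ by duality. The
$L_p$-boundedness of martingale transforms \cite{R0} supplies an overlapping
range, and the conclusion comes from the gluing and reiteration theorems. This
scheme, including the gluing theorem, is developed in abstract form in
\cite{Moyart2,Moyart3}.

Here we obtain the four theorems of \cite{Moyart} just quoted from one elementary
inequality. Let $X$ be the subspace of $L_1+L_\infty$ under study. If $x=y+z$
belongs to $X$ and $u=v+w$ is a finite martingale orthogonal to $X$, we show that
\[
|\tau(yu^*)|\leq C\big(\|y\|_1\|w\|_\infty+\|z\|_\infty\|v\|_1\big).
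\]
The idea is to stop $x$ and $u$ together, as soon as either becomes large. By
orthogonality, the scalar product of the two martingales over the region where
they are still running changes only when a piece of that region is removed. The
change is at most a constant times the $L_1$-mass that caused the removal, and
these masses are summable. No $L_2$ estimate is involved. The Hahn--Banach
theorem turns the inequality into $K$-closedness for $(1,\infty)$, and one
spectral truncation then gives every pair $(p,q)$.

Several ingredients are borrowed. The stopping projections are a variant of those
of Cuculescu \cite{Cuculescu}, which also underlie \cite{PR}. Stopping times were
applied to Jones' theorem itself by M\"uller \cite{Muller}. The link between
$K$-closedness, simultaneous approximation and duality is due to Pisier
\cite{Pisier}, see also \cite{Janson}. Our passage to sequence spaces is a
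shortened form of the transference in \cite{Moyart}, where it is traced back to
Stein and Xu. In particular, the tensor product of difference projections in
Example 2 below and the use of its bimodule property come from that paper. What
we add is the simultaneous stopping argument of Lemma \ref{bilinear}. Apart from
basic facts on noncommutative integration, the only result we quote in proving
the theorems is the Haagerup--Pisier inequality \eqref{HP}, which is needed for
the mixed norm alone.

Section 1 fixes the notation. Section 2 proves the general theorem, and Section 3
applies it to adapted spaces and Hardy spaces.

\section{Preliminaries}

This section lists the definitions and standard facts that we use. References are
\cite{BL} for interpolation, \cite{DPS,FK} for noncommutative integration, and
\cite{PX} for martingales.

\subsection{Interpolation theory}

Let $(A_0,A_1)$ be a Banach couple, with $K$-functional
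\[
K_t(a,A_0,A_1):=\inf\big\{\|a_0\|_{A_0}+t\|a_1\|_{A_1}\ \mid\ a=a_0+a_1\big\},
\]
and let $B_j\subset A_j$ be closed subspaces. As in \cite{Moyart}, we call
$(B_0,B_1)$ \textit{$K$-complemented} with constant $C$ if every decomposition
$b=a_0+a_1$ of an element of $B_0+B_1$, with $a_j\in A_j$, can be replaced by a
decomposition $b=b_0+b_1$ with $b_j\in B_j$ and
$\|b_j\|_{A_j}\leq C\|a_j\|_{A_j}$. This implies \textit{$K$-closedness}, which
is the inequality $K_t(b,B_0,B_1)\leq CK_t(b,A_0,A_1)$ for $b\in B_0+B_1$ and
$t>0$.

\subsection{Noncommutative Lebesgue spaces}

Throughout, $\M$ is a von Neumann algebra with a normal semifinite faithful trace
$\tau$. We write
\[
\Sigma(\M):=L_1(\M)+L_\infty(\M),\qquad \Delta(\M):=L_1(\M)\cap L_\infty(\M),
\qquad \ip ab:=\tau(ab^*).
\]
The word \textit{weak} refers to the topology on $\Sigma(\M)$ given by the pairing
with $\Delta(\M)$. Each $L_p(\M)$ embeds continuously in $\Sigma(\M)$. If $p'$ is
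the conjugate exponent of $p$, then for $a\in\Sigma(\M)$,
\begin{equation}\label{norming}
\|a\|_p=\sup\big\{|\ip ab|\ \mid\ b\in\Delta(\M),\ \|b\|_{p'}\leq1\big\}\in[0,\infty].
\end{equation}
The distribution function $d_a(s):=\tau(1_{(s,\infty)}(|a|))$ satisfies, for
$s,t\geq0$ and $p<\infty$,
\begin{equation}\label{distribution}
d_{a+b}(s+t)\leq d_a(s)+d_b(t),\qquad \|a\|_p^p=\int_0^\infty ps^{p-1}d_a(s)\,ds.
\end{equation}
The left and right supports of $a$ both have trace $d_a(0)$, and
$\tau(e\vee f)\leq\tau(e)+\tau(f)$ for projections $e,f$. Finally, if $f\leq e$
are projections and $a\in e\M e$, then $a-faf=(e-f)a+fa(e-f)$, so that
\begin{equation}\label{corner}
\|a-faf\|_1\leq2\|a\|_\infty\,\tau(e-f).
\end{equation}

\subsection{Noncommutative martingales}

By a \textit{filtration} we mean von Neumann subalgebras
$\M_1\subset\M_2\subset\cdots$ of $\M$, with weak*-dense union, that admit trace
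preserving normal conditional expectations $\EE_n$. The map $\EE_n$ is
contractive on each $L_p(\M)$, self-adjoint for $\ip\cdot\cdot$ and
$\M_n$-bimodular, and $\EE_m\EE_n=\EE_{\min(m,n)}$. For $a\in L_p(\M)$ we have
$\EE_na\to a$, in norm if $p<\infty$ and weak* if $p=\infty$. We put
\[
\M_0:=\mathbb{C}1,\qquad \EE_0:=0,\qquad \DD_n:=\EE_n-\EE_{n-1}\quad(n\geq1).
\]
A sequence $(x_n)_{n\geq1}$ in $\Sigma(\M)$ is \textit{adapted} when
$\EE_nx_n=x_n$ for all $n$, and is a \textit{martingale difference sequence} when
$\DD_nx_n=x_n$ for all $n$.

\section{Main results}

The first paragraph proves a $K$-closedness theorem for subspaces defined by one
condition on each martingale difference. The second gives examples, among them
the subspaces studied in \cite{Moyart}.

\subsection{Admissible projections}

Fix a filtration on $\M$.

\begin{defi}
A sequence $(\PP_n)_{n\geq1}$ of linear maps on $\Sigma(\M)$ is
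\textit{admissible} with constant $\kappa$ if, for every $n\geq1$,
\begin{enumerate}
\item[a)] $\PP_n$ has norm at most $\kappa$ on $L_1(\M)$ and on $L_\infty(\M)$,
and $\ip{\PP_na}{b}=\ip{a}{\PP_nb}$ for $a\in\Sigma(\M)$, $b\in\Delta(\M)$,
\item[b)] $\PP_n=\PP_n^2=\PP_n\DD_n=\DD_n\PP_n$,
\item[c)] $\PP_n(eae)=e\PP_n(a)e$ for $a\in\Sigma(\M)$ and every projection
$e\in\M_{n-1}$.
\end{enumerate}
\end{defi}

To such a sequence we attach the spaces
\begin{align*}
X&:=\big\{x\in\Sigma(\M)\ \mid\ \PP_nx=\DD_nx\text{ for all }n\big\},
\qquad X_p:=X\cap L_p(\M),\\
U&:=\operatorname{span}\big\{(\DD_n-\PP_n)a\ \mid\ a\in\Delta(\M),\ n\geq1\big\}
\subset\Delta(\M).
\end{align*}
By a), $X$ is the annihilator of $U$ in $\Sigma(\M)$, so it is weakly closed. By
b), each $u\in U$ satisfies $\PP_nu=0$ for all $n$ and $\EE_Nu=u$ for large $N$,
and $X$ contains the range of each $\PP_n$. Moreover,
\begin{equation}\label{expansion}
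\EE_Nx=\sum_{n\leq N}\PP_nx,\qquad x\in X.
\end{equation}
Hence $X_p$ is the closed linear span of the spaces $\PP_n(L_p(\M))$, the closure
being weak* if $p=\infty$.

\begin{theo}\label{general}
Let $(\PP_n)_{n\geq1}$ be admissible with constant $\kappa$, and let
$1\leq p,q\leq\infty$. If $x\in X$ and $x=y+z$ with $y\in L_p(\M)$,
$z\in L_q(\M)$, then $x=y'+z'$ with $y'\in X_p$, $z'\in X_q$ and
\[
\|y'\|_p\leq(56+8\kappa)\|y\|_p,\qquad \|z'\|_q\leq(56+8\kappa)\|z\|_q.
\]
In particular, $(X_p,X_q)$ is $K$-complemented in $(L_p(\M),L_q(\M))$.
\end{theo}

The work is done in the next lemma. We put $C:=27+4\kappa$.

\begin{lemm}\label{bilinear}
Let $x=y+z\in X$ and $u=v+w\in U$, with $y,v\in L_1(\M)$ and
$z,w\in L_\infty(\M)$. Then
\[
|\ip yu|\leq C\big(\|y\|_1\|w\|_\infty+\|z\|_\infty\|v\|_1\big).
\]
\end{lemm}

\begin{proof}
Divide $x,y,z$ by $\|z\|_\infty+\varepsilon$ and $u,v,w$ by
$\|w\|_\infty+\varepsilon$, where $\varepsilon>0$ is arbitrary. It is then enough
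to prove $|\ip yu|\leq C\delta$ when
\[
\|z\|_\infty\leq1,\qquad \|w\|_\infty\leq1,\qquad \delta:=\|y\|_1+\|v\|_1.
\]
Fix $N$ such that $\EE_Nu=u$.

\smallskip
\noindent$\triangleright$ \textit{Stopping both martingales.}
Let $e_0:=1$. Given a projection $e_{n-1}\in\M_{n-1}$, put
\[
a_n:=e_{n-1}\EE_n(x)e_{n-1},\qquad b_n:=e_{n-1}\EE_n(u)e_{n-1}.
\]
Write $a_n=a_n'+a_n''$ with $a_n':=a_n1_{[0,2]}(|a_n|)$, and split
$b_n=b_n'+b_n''$ in the same way. Let $\pi_n\in\M_n$ be the supremum of the left
and right supports of $a_n''$ and $b_n''$. Then $\pi_n\leq e_{n-1}$, and we set
$e_n:=e_{n-1}-\pi_n$. We claim that the masses $m_n:=\|a_n''\|_1+\|b_n''\|_1$
satisfy
\begin{equation}\label{mass}
\tau(\pi_n)\leq m_n,\qquad \sum_{n\leq N}m_n\leq2\delta.
\end{equation}

Let $a_n''=s_n|a_n''|$ be the polar decomposition. Both supports of $a_n''$ have
trace $\|s_n\|_1=d_{a_n}(2)\leq\frac12\|a_n''\|_1$. The same holds for $b_n''$,
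which gives the first inequality. By \eqref{distribution} and
$\|z\|_\infty\leq1$ we also have $d_{a_n}(2)\leq\|y\|_1$, so $s_n\in\Delta(\M)$.
Since $s_n\in\pi_n\M_n\pi_n$ and the $\pi_n$ are mutually orthogonal,
$s:=\sum_{n\leq N}s_n$ is a contraction. Therefore
\[
\sum_{n\leq N}\|a_n''\|_1=\sum_{n\leq N}\ip{a_n}{s_n}=\ip xs
\leq\|y\|_1+\|s\|_1\leq\|y\|_1+\frac12\sum_{n\leq N}\|a_n''\|_1.
\]
The sum is finite because $s\in\Delta(\M)$, so it is at most $2\|y\|_1$. Likewise
$\sum_{n\leq N}\|b_n''\|_1\leq2\|v\|_1$, and \eqref{mass} follows.

\smallskip
\noindent$\triangleright$ \textit{The change in one step.}
Put $g_0:=0$ and
\[
g_n:=e_n\EE_n(x)e_n=e_na_n'e_n,\qquad\text{so that}\quad\|g_n\|_\infty\leq2.
\]
Fix $n\geq1$ and drop the index from $a_n$, $b_n$ and $\PP_n$. Note that
$b',b''\in\Delta(\M)$. Since $\PP x=\DD_nx$ and $\PP u=0$, properties b) and c)
give
\begin{equation}\label{relations}
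a=g_{n-1}+\PP a,\qquad \PP b=0.
\end{equation}
As $\PP$ is self-adjoint and $e_nb''=0$, it follows that
\[
\ip{g_{n-1}}{u}=\ip{g_{n-1}}{b}=\ip ab,\qquad
\ip{g_n}{u}=\ip{g_n}{b}=\ip{g_n}{b'}.
\]
Expand $\ip ab=\ip{a'}{b'}+\ip{a''}{b'}+\ip{a}{b''}$. Only the last term pairs
two large operators. By \eqref{relations} we have $\PP b''=-\PP b'$, and so
\[
\ip{a}{b''}=\ip{g_{n-1}+\PP a'}{b''}+\ip{a''}{\PP b''}
=\ip{g_{n-1}+\PP a'}{b''}-\ip{a''}{\PP b'}.
\]
We arrive at the identity
\begin{equation}\label{identity}
\ip{g_{n-1}-g_n}{u}
=\ip{a'-g_n}{b'}+\ip{a''}{b'-\PP b'}+\ip{g_{n-1}+\PP a'}{b''}.
\end{equation}
The operators $a'$, $b'$ and $g_{n-1}$ have norm at most $2$. By \eqref{corner},
$\|a'-g_n\|_1\leq4\tau(\pi_n)$, so the first term on the right has modulus at
most $8m_n$. The other two contribute at most $(2+2\kappa)m_n$ together. Summing
over $n\leq N$ and using \eqref{mass}, we get
\begin{equation}\label{stopped}
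|\ip{g_N}{u}|\leq(20+4\kappa)\delta.
\end{equation}

\smallskip
\noindent$\triangleright$ \textit{Conclusion.}
Consider
\[
f:=g_N-\EE_Nz=e_N\EE_N(y)e_N-\big(\EE_Nz-e_N\EE_N(z)e_N\big).
\]
The first expression gives $\|f\|_\infty\leq3$. The second, with \eqref{corner}
and \eqref{mass}, gives $\|f\|_1\leq\|y\|_1+2\tau(1-e_N)\leq\|y\|_1+4\delta$.
Hence
\[
|\ip fu|\leq\|f\|_\infty\|v\|_1+\|f\|_1\|w\|_\infty\leq7\delta.
\]
Since $\ip xu=0$ and $\EE_Nu=u$, we have
$\ip yu=-\ip{\EE_Nz}{u}=\ip fu-\ip{g_N}{u}$. With \eqref{stopped}, this yields
$|\ip yu|\leq(27+4\kappa)\delta$.
\end{proof}

\begin{lemm}\label{correction}
Let $x=y+z\in X$ with $y\in L_1(\M)$ and $z\in L_\infty(\M)$. There is
$h\in\Delta(\M)$ such that $y-h$ and $z+h$ belong to $X$, and
\[
\|h\|_1\leq C\|y\|_1,\qquad \|h\|_\infty\leq C\|z\|_\infty.
\]
\end{lemm}

\begin{proof}
Since $L_2(\M)$ embeds continuously in $\Sigma(\M)$, the formula
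\[
\rho(u):=C\inf\big\{\|y\|_1\|w\|_\infty+\|z\|_\infty\|v\|_1\ \mid\
u=v+w,\ v\in L_1(\M),\ w\in L_\infty(\M)\big\}
\]
defines a continuous seminorm on $L_2(\M)$. By Lemma \ref{bilinear}, it dominates
the linear form $u\mapsto\ip uy$ on $U$. The Hahn--Banach and Riesz theorems give
$h\in L_2(\M)$ with $\ip uh=\ip uy$ on $U$ and $|\ip uh|\leq\rho(u)$ on
$L_2(\M)$. The first property says that $y-h\in X$, and then
$z+h=x-(y-h)\in X$. For $u\in\Delta(\M)$, the second gives both
$|\ip uh|\leq C\|y\|_1\|u\|_\infty$ and $|\ip uh|\leq C\|z\|_\infty\|u\|_1$. We
conclude by \eqref{norming}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If $y=0$ or $z=0$, keep the given decomposition. If $p=q$, replace the term of
larger norm by $x$ and the other by $0$. By symmetry we may thus assume $p<q$ and
$y,z\neq0$. Choose $\lambda,t>0$ such that
\[
\|y\|_p=\lambda t^{1/p},\qquad \|z\|_q=\lambda t^{1/q}.
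\]
Put $a^\flat:=a1_{[0,\lambda]}(|a|)$ and $a^\sharp:=a-a^\flat$. If
$\|a\|_s=\lambda t^{1/s}$, then
\[
\|a^\sharp\|_r\leq\lambda t^{1/r}\quad(1\leq r\leq s),\qquad
\|a^\flat\|_r\leq\lambda t^{1/r}\quad(s\leq r\leq\infty).
\]
Indeed, $a^\sharp=0$ if $s=\infty$, and otherwise one compares $(|a|/\lambda)^r$
with $(|a|/\lambda)^s$ on each part of the spectrum. Hence
$y_0:=y^\sharp+z^\sharp$ and $z_0:=y^\flat+z^\flat$ satisfy
\[
\|y_0\|_r\leq2\lambda t^{1/r}\quad(1\leq r\leq p),\qquad
\|z_0\|_r\leq2\lambda t^{1/r}\quad(q\leq r\leq\infty).
\]
Lemma \ref{correction}, applied to $x=y_0+z_0$, gives $h$ with
$\|h\|_1\leq2C\lambda t$ and $\|h\|_\infty\leq2C\lambda$. Thus
$\|h\|_r\leq2C\lambda t^{1/r}$ for every $r\in[1,\infty]$. The elements
$y':=y_0-h$ and $z':=z_0+h$ lie in $X$ and satisfy the required bounds, because
$2+2C=56+8\kappa$.
\end{proof}

\subsection{Three examples}

\subsubsection{Example 1}
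Given a set $I$ of positive integers, take $\PP_n:=\DD_n$ for $n\in I$ and
$\PP_n:=0$ otherwise. This sequence is admissible with $\kappa=2$, so we obtain
\cite[Theorem 2.8]{Moyart} in the following form.

\begin{coro}
Let $X_p:=\{x\in L_p(\M)\mid\DD_nx=0\text{ for all }n\notin I\}$. For all
$1\leq p,q\leq\infty$, the couple $(X_p,X_q)$ is $K$-complemented in
$(L_p(\M),L_q(\M))$ with constant $72$.
\end{coro}

\subsubsection{Example 2}
Let $\N$ be a second semifinite von Neumann algebra, with a filtration $(\N_n)$
and conditional expectations $(\FF_n)$, where $\FF_0:=0$. We give
$\T:=\M\bar\otimes\N$ the product trace and the filtration
$\T_n:=\M_n\bar\otimes\N_n$. For each $n\geq1$, choose $R_n\in\{0,\DD_n,\EE_n\}$
and put
\begin{equation}\label{tensor}
\PP_n:=R_n\otimes(\FF_n-\FF_{n-1}).
\end{equation}

\begin{coro}\label{tensorcoro}
The sequence \eqref{tensor} is admissible on $\T$ with $\kappa=4$. Consequently,
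Theorem \ref{general} holds for it with constant $88$.
\end{coro}

\begin{proof}
The map $\PP_n$ is a signed sum of at most four conditional expectations
$\EE_i\otimes\FF_j$, with $i,j\in\{n-1,n\}$, onto algebras containing
$\T_{n-1}$. This gives a) and c). It is idempotent, its product on either side
with $\EE_n\otimes\FF_n$ is $\PP_n$, and its product on either side with
$\EE_{n-1}\otimes\FF_{n-1}$ is $0$. This gives b).
\end{proof}

If $R_1=0$ and $R_n=\DD_n$ for $n\geq2$, then $\sum_n\PP_n$ is the operator
$\mathbb{Q}$ of \cite[Example 3]{Moyart}, and $X_p$ is the space denoted there by
$\mathbb{Q}_p(\T)$. The corollary therefore contains \cite[Theorem 2.15]{Moyart}.

\subsubsection{Example 3}
Let $\M:=\mathcal{B}(\ell_2)$, with matrix units $(e_{ij})_{i,j\geq1}$, and let
$\M_n$ be generated by the diagonal operators and the $e_{ij}$ with $i,j\leq n$.
Take $\PP_1:=\EE_1$ and $\PP_na:=\big(\sum_{i<n}e_{ii}\big)ae_{nn}$ for $n\geq2$.
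The two projections in this formula are central in $\M_{n-1}$, and the sequence
is admissible with $\kappa=1$. Here $X$ is the space of upper triangular
operators, so Theorem \ref{general} also recovers, for exponents in $[1,\infty]$,
Pisier's theorem on triangular matrices in the Schatten classes \cite{Pisier}.

\section{Applications}

We now transfer Corollary \ref{tensorcoro} to spaces of sequences. The first
paragraph recalls how these spaces sit inside a tensor product. The second treats
adapted spaces and Hardy spaces together.

\subsection{Preliminaries: Column/Row/Mixed spaces}

For a sequence $x=(x_k)_{k\geq1}$ in $L_p(\M)$, the column and row norms are
\[
\|x\|_{L_p(\M,\ell_2^c)}:=\sup_n\Big\|\Big(\sum_{k\leq n}x_k^*x_k\Big)^{1/2}\Big\|_p,
\qquad \|x\|_{L_p(\M,\ell_2^r)}:=\|(x_k^*)_{k\geq1}\|_{L_p(\M,\ell_2^c)}.
\]
The mixed space is the sum of the corresponding Banach spaces if $p<2$ and their
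intersection if $p\geq2$, with the sum norm and the maximum norm respectively.
The symbol $L_p(\M,\ell_2)$ stands for any one of the three scales. Truncating a
sequence does not increase its norm, and for $p<\infty$ the truncations of $x$
converge to $x$ in norm (see \cite{PX}).

With each scale we associate a filtered algebra $\N$ and elements
$\xi_k\in\N$, $k\geq1$.
\begin{itemize}
\item For columns and rows, $\N:=\mathcal{B}(\ell_2(\{0,1,2,\dots\}))$ with its
usual trace, and $\N_n$ is generated by the diagonal operators and the $e_{ij}$
with $i,j\leq n$. We take $\xi_k:=e_{k0}$ for columns and $\xi_k:=e_{0k}$ for
rows.
\item For mixed spaces, $\N$ is the von Neumann algebra of the free group on
countably many generators, with its tracial state. The $\xi_k$ are the unitaries
given by the generators, and $\N_n$ is generated by $\xi_1,\dots,\xi_n$.
\end{itemize}
In each case the $\xi_k$ are orthonormal in $L_2(\N)$ and
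$\FF_n\xi_k=1_{k\leq n}\,\xi_k$. Let $\T:=\M\bar\otimes\N$. For
$f\in\Sigma(\T)$, let $S_kf\in\Sigma(\M)$ be the matrix entry, or the Fourier
coefficient, of $f$ at $\xi_k$. It is characterised by
\[
\ip{S_kf}{a}=\ip{f}{a\otimes\xi_k},\qquad a\in\Delta(\M).
\]
The map $S_k$ is weakly continuous and contractive from $L_p(\T)$ to $L_p(\M)$,
and
\begin{equation}\label{commutation}
S_k(\EE_m\otimes\FF_n)=1_{k\leq n}\,\EE_mS_k,\qquad m,n\geq0.
\end{equation}

The next lemma is well known, and we include a proof for completeness. In the
mixed case it rests on the inequality of Haagerup and Pisier
\cite[Proposition 1.1]{HP}: for finitely many $x_k\in\M$,
\begin{equation}\label{HP}
\Big\|\sum_kx_k\otimes\xi_k\Big\|_\infty\leq
2\max\Big\{\Big\|\sum_kx_k^*x_k\Big\|_\infty^{1/2},\
\Big\|\sum_kx_kx_k^*\Big\|_\infty^{1/2}\Big\}.
\end{equation}
We pass from \eqref{HP} to finite $p$ by the argument of Dirksen and Ricard
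\cite[Lemma 2.1]{DR}.

\begin{lemm}\label{retract}
Let $1\leq p\leq\infty$. The weakly convergent series
$Jx:=\sum_kx_k\otimes\xi_k$ and the formula $Sf:=(S_kf)_{k\geq1}$ define bounded
maps
\[
J:L_p(\M,\ell_2)\to L_p(\T),\qquad S:L_p(\T)\to L_p(\M,\ell_2),
\]
such that $SJ$ is the identity and $\|J\|\,\|S\|\leq3$.
\end{lemm}

\begin{proof}
We first work with sequences of a fixed length $n$, and read $Sf$ as
$(S_kf)_{k\leq n}$.

\textit{Columns and rows.} For columns, $|Jx|^2=\sum_k|x_k|^2\otimes e_{00}$, so
$J$ is isometric. Also $JSf=(1\otimes\sum_{k=1}^ne_{kk})f(1\otimes e_{00})$, so
$\|S\|\leq1$. The row case follows by taking adjoints.

\textit{Mixed spaces, $p\geq2$.} Let $\mathcal{E}$ be the trace preserving
conditional expectation of $\T$ onto $\M\otimes1\cong\M$. By orthonormality,
\[
0\leq\mathcal{E}\big(|f-JSf|^2\big)=\mathcal{E}\big(|f|^2\big)-\sum_{k\leq n}|S_kf|^2.
\]
As $\mathcal{E}$ is contractive on $L_{p/2}$, the column norm of $Sf$ is at most
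$\|f\|_p$. The row norm is bounded in the same way, so $\|S\|\leq1$. If
$p=\infty$, then $\|J\|\leq2$ by \eqref{HP}. If $p<\infty$, let $s>0$ and put
\[
r:=\Big(\sum_kx_kx_k^*\Big)^{1/2},\quad c:=\Big(\sum_kx_k^*x_k\Big)^{1/2},\quad
e:=1_{[0,s]}(r),\quad e':=1_{[0,s]}(c).
\]
Viewing $e,e'$ in $\T$, write
\[
Jx=e(Jx)e'+(1-e)Jx+e(Jx)(1-e').
\]
The first term has operator norm at most $2s$, by \eqref{HP} applied to the
$ex_ke'$. The other two have supports of trace at most $d_r(s)$ and $d_c(s)$. By
\eqref{distribution} we get $d_{Jx}(2s)\leq d_r(s)+d_c(s)$, and then
$\|Jx\|_p^p\leq2^p(\|r\|_p^p+\|c\|_p^p)$. Thus $\|J\|\leq2\sqrt2\leq3$.

\textit{Mixed spaces, $p<2$.} For the pairing $\sum_k\ip{x_k}{x_k'}$, the duals of
the column and row norms of exponent $p$ are those of exponent $p'$. The same is
therefore true of the mixed norm. Since $J$ and $S$ are adjoint to each other,
the previous case gives $\|J\|\leq1$ and $\|S\|\leq3$.

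We now let $n\to\infty$. If $p<\infty$, the series $Jx$ converges in norm. If
$p=\infty$, its partial sums form a bounded martingale for
$(\M\bar\otimes\N_n)_{n\geq1}$, so it converges weak*. The bound on $J$ persists
in both cases. For $p=\infty$ the bound on $S$ persists by the definition of the
norms. For $p<\infty$ it extends by density from $\bigcup_nL_p(\T_n)$, where $Sf$
is finitely supported by \eqref{commutation}. Finally, $S_kJx=x_k$ by
orthonormality and weak continuity.
\end{proof}

\subsection{Noncommutative adapted spaces and Hardy spaces}

Fix a filtration on $\M$. Let $L_p^{\rm ad}(\M,\ell_2)$ and $H_p(\M)$ be the
closed subspaces of $L_p(\M,\ell_2)$ formed by the adapted sequences and by the
martingale difference sequences. The following statement is
\cite[Theorems 3.6 and 3.14]{Moyart}, with an explicit constant.

\begin{theo}\label{hardy}
For the column, row and mixed scales, and for all $1\leq p,q\leq\infty$, the
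couples
\[
(H_p(\M),H_q(\M))\qquad\text{and}\qquad
(L_p^{\rm ad}(\M,\ell_2),L_q^{\rm ad}(\M,\ell_2))
\]
are $K$-complemented in $(L_p(\M,\ell_2),L_q(\M,\ell_2))$ with constant $264$.
\end{theo}

\begin{proof}
Take $R_n:=\DD_n$ for Hardy spaces and $R_n:=\EE_n$ for adapted spaces. In both
cases the relevant sequences are those with $R_kx_k=x_k$ for all $k$. Let
$X\subset\Sigma(\T)$ be the space attached to the maps $\PP_n$ of \eqref{tensor}.

Let $x$ be such a sequence, and suppose that $x=y+z$ with $y\in L_p(\M,\ell_2)$
and $z\in L_q(\M,\ell_2)$. Each $x_k\otimes\xi_k$ is fixed by $\PP_k$, so it lies
in $X$. As $X$ is weakly closed, $Jy+Jz=\sum_kx_k\otimes\xi_k$ lies in $X$ too.
Corollary \ref{tensorcoro} gives $f\in X_p$ and $g\in X_q$ with
\[
Jy+Jz=f+g,\qquad \|f\|_p\leq88\|Jy\|_p,\qquad \|g\|_q\leq88\|Jz\|_q.
\]
By Lemma \ref{retract}, we have $x=Sf+Sg$ and
\[
\|Sf\|_{L_p(\M,\ell_2)}\leq264\|y\|_{L_p(\M,\ell_2)},\qquad
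\|Sg\|_{L_q(\M,\ell_2)}\leq264\|z\|_{L_q(\M,\ell_2)}.
\]
It remains to see that $Sf$ and $Sg$ are sequences of the required kind. By
\eqref{expansion}, $f=\sum_n\PP_nf$ weakly, and by \eqref{commutation},
$S_k\PP_n=1_{k=n}\,R_kS_k$. Hence $S_kf=R_kS_kf$ for all $k$. The same argument
applies to $g$.
\end{proof}

The interpolation identities of \cite{Moyart,R2} for $L_p$-norms follow.

\begin{coro}
Let $0<\theta<1$ and $1/p=1-\theta$. For the three scales,
$(H_1(\M),H_\infty(\M))_{\theta,p}=H_p(\M)$, with equivalence constants that
depend only on $\theta$. The same holds for adapted spaces.
\end{coro}

\begin{proof}
The proof of Theorem \ref{hardy} applies to every martingale difference sequence
in $L_1(\M,\ell_2)+L_\infty(\M,\ell_2)$. Such a sequence therefore lies in
$H_1(\M)+H_\infty(\M)$, and its two $K$-functionals are equivalent. So
$(H_1(\M),H_\infty(\M))_{\theta,p}$ is the space of martingale difference
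sequences in $(L_1(\M,\ell_2),L_\infty(\M,\ell_2))_{\theta,p}$. The latter space
is $L_p(\M,\ell_2)$, by Lemma \ref{retract} and the classical identity
$(L_1(\T),L_\infty(\T))_{\theta,p}=L_p(\T)$. The adapted case is identical.
\end{proof}

\section*{Concluding remarks}

Two intermediate results of \cite{Moyart} are bypassed here and are not reproved.
They are the criterion for the exponents $(1,2)$ in terms of Gundy projections
\cite[Theorem 2.5]{Moyart}, and the result for two commuting filtrations in the
range $1<p,q\leq\infty$ \cite[Theorem 2.12]{Moyart}.

We made no attempt to optimise the constants. The correction $h$ in Lemma
\ref{correction} comes from the Hahn--Banach theorem, so the proof gives no
formula for the decomposition and, like that of \cite{Moyart}, says nothing about
exponents below $1$.

\end{document}
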